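\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\epsilon}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\XX}{\mathrm{X}}
\newcommand{\Rf}{\mathrm{Ref}}
\newcommand{\QRef}{\mathrm{QRef}}
\newcommand{\LRef}{\Lambda\mathrm{Ref}}

\newtheorem{theointr}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
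\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\title[Infinitesimal Hecke algebras and two eigenvalues]{Infinitesimal Hecke
algebras and operators with two eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent {\bf Abstract.}
The reflections of a finite (2-)reflection group generate a reductive Lie
subalgebra of its group algebra. Marin found the simple factors of this
Lie algebra by induction on the rank, using branching rules and machine
computations. We give a short direct proof, starting from the fact that a
reflection has at most two eigenvalues in any representation. The proof
explains the triality that occurs in type $H_4$, and shows that one summand
has to be removed from the original statement in type $F_4$.

\section{Introduction}

Let $W$ be a finite group of automorphisms of a complex vector space $V$
of finite dimension, and let $\RR$ be the set of its \emph{reflections},
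that is, of the involutions in $W$ that fix a hyperplane pointwise. We
suppose that $\RR$ generates $W$. The traces of the elements of $W$
generate a number field $\kk$, over which every representation of $W$ can
be realized \cite{Bd,Be}.

The \emph{infinitesimal Hecke algebra} of $W$ is the Lie algebra $\HH$
generated by $\RR$ in $\kk W$, for the commutator bracket. Its interest
comes from Cherednik's construction of representations of the Hecke
algebra, as the monodromy of connections whose residues are multiples of
the reflections. The Zariski closure of the braid group in these
representations is controlled by $\HH$.

This Lie algebra was introduced by Marin \cite{Ma03}, who decomposed it
for the symmetric groups in \cite{Ma07} and for all $W$ in \cite{Ma09}.
The latter result is in turn the starting point for the case of
pseudo-reflection groups \cite{Ma10}. Its proof bounds the rank of the
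image of $\HH$ in each irreducible representation by restricting to a
reflection subgroup. This requires the combinatorics of multipartitions,
the induction tables of the exceptional groups, and a separate study,
partly by computer, of many representations of small dimension. Our aim is
a proof that needs none of these.

The Lie algebra attached to a product of reflection groups is the product
of those attached to the factors, and $\dim \HH = 1$ in rank 1. As in
\cite{Ma09}, we therefore take $W$ irreducible of rank at least 2.

\subsection{The structure theorem}

We keep the notation of \cite{Ma09}. Thus $\eps$ is the determinant
character of $W$, and $V_\rho$ is the space of $\rho \in \Irr(W)$. The set
$\Rf$ consists of the $R \in \Irr(W)$ of dimension at least 2 such that
each $R(s)$, $s \in \RR$, is a reflection or the identity. With $\eta$
running over $\Hom(W,\{\pm 1\})$, put
$$
\QRef = \{ \eta \otimes R \mid R \in \Rf \}, \qquad
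\LRef = \{ \eta \otimes \Lambda^k R \mid R \in \Rf,\ 0 \le k \le \dim R \}.
$$
Let $\XX(\rho)$ be the group of those $\eta$ which take the value 1 on
every $s \in \RR$ for which $\rho(s)$ is not a scalar. We write
$\rho_1 \approx \rho_2$ when $\rho_2$ is isomorphic to
$\rho_1 \otimes \eta$ or to $\rho_1^* \otimes \eps \otimes \eta$ for some
$\eta \in \XX(\rho_1)$.

If $\rho^* \otimes \eps \simeq \rho \otimes \eta$ for some
$\eta \in \XX(\rho)$, then $V_\rho$ carries a nondegenerate bilinear form
which $W$ multiplies by $\eps\eta$, and $\LL(\rho)$ denotes the orthogonal
or symplectic Lie algebra of this form. Otherwise
$\LL(\rho) = \fsl(V_\rho)$.

Two groups call for a special convention.
\begin{itemize}
\item The group $H_4$ has exactly two irreducible representations of
dimension 8 \cite{Gr}. The relation $\approx'$ is obtained from $\approx$
by making these two equivalent. For $W \neq H_4$ it is equal to $\approx$.
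\item The group $F_4$, with Coxeter generators $s_1,\dots,s_4$ in the
usual order, retracts onto $\langle s_1,s_2 \rangle \simeq \Sym_3$ and
onto $\langle s_3,s_4 \rangle \simeq \Sym_3$, the other two generators
being sent to 1. The 2-dimensional irreducible representation of $\Sym_3$
thus gives $\varphi_1,\varphi_2 \in \Rf$, and
$\rho_F = \varphi_1 \otimes \varphi_2$ is irreducible.
\end{itemize}
We let $\Irr'(W)$ be $\Irr(W) \setminus \LRef$, with $\rho_F$ removed when
$W = F_4$.

\begin{theointr} \label{main}
The Lie algebra $\HH$ is reductive, and the sums of the conjugacy classes
of reflections form a basis of its center. Choosing one representation in
each class for $\approx'$ gives an isomorphism
$$
\HH' = [\HH,\HH] \ \xrightarrow{\ \sim\ }\
\Bigl( \bigoplus_{\rho \in \QRef/\approx'} \fsl(V_\rho) \Bigr) \oplus
\Bigl( \bigoplus_{\rho \in \Irr'(W)/\approx'} \LL(\rho) \Bigr).
$$
\end{theointr}

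This is theorem 1 of \cite{Ma09}, with $\LL(\rho)$ as in definition 2.10
there (the introduction of \cite{Ma09} prints $\fgl$ for $\fsl$), and with
one correction. The original statement keeps a summand
$\LL(\rho_F) = \fso_4$ in type $F_4$. This counts two simple ideals twice,
see remark \ref{remF4}. The step of \cite{Ma09} that assembles the simple
factors, corollary 2.24, does exclude $F_4$.

\subsection{Method and earlier work}

The proof runs as follows. In \S 2 we reprove the elementary properties of
$\HH$ that we need, all due to Marin, and we give a criterion for a map
defined on $\RR$ to extend to $W$. For $\rho \in \Irr(W)$, the Lie algebra
$\rho(\HH')$ is generated by operators with two eigenvalues. If it is
simple, this forces $V_\rho$ to be the natural module of a classical Lie
algebra, an exterior power, or a spin module (\S 3).

The main work is in \S 4. We show that $\rho_F$ is the only source of
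non-simplicity. If $V_\rho$ is an exterior power $\Lambda^k U$, the
extension criterion turns $U$ into a representation of $W$, so that
$\rho \in \LRef$. Spin modules are ruled out, except for $H_4$, by a sign
argument: the numbers $\tr \rho(st)$ would add up to zero as $t$ runs over
the class of $s$, although none of them could be negative. For $H_4$ we
construct the spin modules in a Clifford algebra. The theorem follows in
\S 5. The facts taken from the classification of reflection groups are
gathered in \S 6. No character table is used, beyond the fact on $H_4$
which already enters the statement.

The list of \S 3 is classical, see Serre \cite{Se} and Deligne
\cite[\S 1.3]{De}; we include its proof, which is short. The closest
earlier use of it is by Freedman, Larsen and Wang \cite{FLW}, who prove a
multiplicative analogue and apply it to the Jones--Wenzl representations
of the ordinary braid group. The idea of starting from the two
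eigenvalues, and the first step of proposition \ref{propsimple}, are
theirs. What we add is the treatment of exterior powers and of spin
modules, which requires no description of $\Irr(W)$. We do not return to
the applications of theorem \ref{main} given in \cite[\S 6]{Ma09}.

\section{Generalities on infinitesimal Hecke algebras}

The Lie algebras and the map in theorem \ref{main} are defined over $\kk$,
and its assertions can be checked after extension of scalars. We work over
$\C$ from now on.

\subsection{First properties}

The results of this subsection come from \cite[\S 2]{Ma09}. For a
conjugacy class $c \subset \RR$ and $s \in c$, put
$T_c = \sum_{t \in c} t$ and $s' = s - T_c/\# c$. If $\rho \in \Irr(W)$,
then $\rho(T_c)$ is a scalar, and $\rho(s')$ is the \emph{traceless part}
$\rho(s) - \tr \rho(s)/\dim \rho$ of $\rho(s)$. In any associative algebra
we have
\begin{equation} \label{eqad}
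gyg = y - \tfrac12 [g,[g,y]] \qquad \text{whenever } g^2 = 1.
\end{equation}

\begin{prop} \label{propbasic}
The Lie algebra $\HH'$ is semisimple, is generated by the $s'$ for
$s \in \RR$, and acts irreducibly on every $V_\rho$. We have
$\HH = \HH' \oplus \bigoplus_c \C T_c$. If $S \subset \RR$ generates $W$
and meets every class of reflections, then the $s'$ for $s \in S$ already
generate $\HH'$.
\end{prop}

\begin{proof}
Let $\mathfrak{a}$ be the Lie algebra generated by all the $s'$. The $T_c$
are central and lie in $\HH$, so $\HH = \mathfrak{a} + \sum_c \C T_c$. A
subspace of $V_\rho$ stable under $\mathfrak{a}$ is stable under $W$.
Hence $\bigoplus_\rho V_\rho$ is a faithful semisimple
$\mathfrak{a}$-module, and $\mathfrak{a}$ is reductive. A central element
of $\mathfrak{a}$ acts on each $V_\rho$ by a scalar of trace zero, so it
is zero. Thus $\mathfrak{a}$ is semisimple, the sum is direct, and
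$\mathfrak{a} = \HH'$. Finally $\ad s = \ad s'$, so by (\ref{eqad}) the
Lie algebra generated by the $s'$, $s \in S$, is stable under conjugation
by $S$, hence by $W$. It then contains every $s'$.
\end{proof}

\begin{prop} \label{propiso}
Let $\rho,\rho_1,\rho_2 \in \Irr(W)$.
\begin{enumerate}
\item The $\HH'$-modules $V_{\rho_1}$ and $V_{\rho_2}$ are isomorphic if
and only if $\rho_2 \simeq \rho_1 \otimes \eta$ with
$\eta \in \XX(\rho_1)$. They are isomorphic or dual to each other if and
only if $\rho_1 \approx \rho_2$.
\item If $\rho(\HH')$ is $\fsl(V_\rho)$, or the Lie algebra of a
nondegenerate symmetric or alternating form on $V_\rho$, then
$\rho(\HH') = \LL(\rho)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) If the modules are isomorphic, we identify them and get
$\rho_2(s) = \rho_1(s) + a_s$ with $a_s \in \C$. Squaring gives
$a_s(2\rho_1(s) + a_s) = 0$. So either $\rho_2(s) = \rho_1(s)$, or
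$\rho_1(s)$ is a scalar and $\rho_2(s) = -\rho_1(s)$. As $\RR$ generates
$W$, it follows that $\rho_2 = \rho_1 \otimes \eta$ with
$\eta \in \XX(\rho_1)$. Conversely, twisting by such an $\eta$ does not
change the traceless part of any $\rho_1(s)$. For the second assertion,
$\rho^* \otimes \eps$ sends $s$ to $-{}^t\rho(s)$, so it affords the dual
$\HH'$-module, and $\XX(\rho^* \otimes \eps) = \XX(\rho)$.

(2) Suppose that $\LL(\rho)$ is defined by a form. A non-scalar $\rho(s)$
is an involution which multiplies this form by $-1$. It is therefore skew,
of trace zero, and equal to $\rho(s')$. So
$\rho(\HH') \subset \LL(\rho) \subset \fsl(V_\rho)$ in all cases. If
$\rho(\HH')$ is the Lie algebra of some form, then $V_\rho$ is a selfdual
$\HH'$-module. By (1), $\LL(\rho)$ is then defined by a form, and the two
forms are proportional by Schur's lemma.
\end{proof}

\begin{lemma} \label{lemext}
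Let $R \in \Rf$ and $\eta \in \Hom(W,\{\pm 1\})$. The $\HH'$-module
afforded by $\eta \otimes \Lambda^k R$ is the $k$-th exterior power of the
$\HH'$-module afforded by $\eta \otimes R$.
\end{lemma}

\begin{proof}
Let $g$ be a reflection or the identity of $V_R$. In a basis of
eigenvectors, one sees that the action of $g$ on $\Lambda^k V_R$ as a
derivation is $\Lambda^k g + (k-1)$. Apply this to $g = R(s)$, multiply by
$\eta(s)$ and take traceless parts.
\end{proof}

\subsection{An extension criterion}

For a Coxeter group, the next statement is well known and follows from the
Coxeter presentation. In general it is a direct consequence of the
Zariski--van Kampen theorem, which we use in the following form.

\emph{The fundamental group of the complement of an algebraic hypersurface
in $\C^n$ has a presentation whose generators $x_1,\dots,x_d$ are
meridians, at least one for each irreducible component, and whose
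relations all have the shape $x_i = u x_j u^{-1}$, with $u$ a word in the
generators.}

This is the braid monodromy presentation \cite[\S 4]{CS} of a generic
plane section \cite[ch.~4, theorem 1.17]{Di}. Its relations have this
shape because a braid sends each generator of the free group to a
conjugate of a generator.

\begin{prop} \label{propextend}
Let $\Gamma$ be a group and $f : \RR \to \Gamma$ a map such that
$f(s)^2 = 1$ and $f(sts) = f(s)f(t)f(s)$ for all $s,t \in \RR$. Then $f$
extends to a homomorphism $W \to \Gamma$.
\end{prop}

\begin{proof}
Let $X \subset V$ be the complement of the reflecting hyperplanes. The
following facts are standard \cite[\S 2]{BMR}. The space $X/W$ is the
complement in $V/W \simeq \C^n$ of a hypersurface, whose components
correspond to the classes of reflections. The natural surjection
$\pi_1(X/W) \to W$ sends a meridian of a component to a reflection in the
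corresponding class, and its kernel is generated by the squares of the
meridians. Meridians of the same component are conjugate. We thus get a
presentation of $W$ by adding the relations $x_i^2 = 1$ to the
presentation above.

Let $r_i \in \RR$ be the image of $x_i$. For a word $u$, let $u_W$ and
$u_\Gamma$ be its values at $x_i = r_i$ and at $x_i = f(r_i)$. Induction
on the length of $u$ gives
$$
f(u_W r_j u_W^{-1}) = u_\Gamma f(r_j) u_\Gamma^{-1}.
$$
This shows first that the $f(r_i)$ satisfy the defining relations of $W$.
It then shows that the resulting homomorphism agrees with $f$ on all
conjugates of the $r_j$, that is, on $\RR$.
\end{proof}

\section{Elements with two eigenvalues in simple Lie algebras}

Let $\g \subset \fsl(M)$ be a simple complex Lie algebra acting
irreducibly on $M$. We call $x \in \g$ \emph{quadratic} if it is the
traceless part of a non-scalar involution of $M$. Equivalently, $x$ is
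diagonalizable with exactly two eigenvalues, which differ by 2.

\begin{prop} \label{proplist}
If $\g$ contains a quadratic element, then one of the following holds.
\begin{itemize}
\item[(a)] $\g = \fsl(M)$.
\item[(b)] $\dim M = 2l$, and either $\g = \fsp(M)$ with $l \ge 2$, or
$\g = \fso(M)$ with $l \geq 5$.
\item[(c)] $\g \simeq \fsl(U)$ and $M \simeq \Lambda^k U$ with
$2 \le k \le \dim U - 2$. Every quadratic element acts on $U$, up to sign,
as the traceless part of a reflection.
\item[(d)] For every quadratic element $x$ there is an isomorphism
$\g \simeq \fso(E)$, with $\dim E \ge 7$, under which $M$ is a spin or
half-spin module and $x$ has rank 2 on $E$. Moreover $\dim M \geq 8$, and
$x$ has eigenvalues $\pm 1$ on $M$.
\end{itemize}
In cases (b), (c) and (d), no quadratic element has a simple eigenvalue on
$M$.
\end{prop}

\begin{proof}
We use the notation and the plates of \cite{Bo}. After an inner
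automorphism, a given quadratic element $x$ lies in a fixed Cartan
subalgebra. The eigenvalues of $\ad x$ belong to $\{0,\pm 2\}$, so we may
also assume that every positive root takes the value 0 or 2 on $x$.
Looking at the highest root, we see that exactly one simple root
$\alpha_j$ is nonzero on $x$, and that $\alpha_j$ has coefficient 1 in the
highest root. This excludes the types $G_2$, $F_4$ and $E_8$.

Let $\lambda$ be the highest weight of $M$. The extreme eigenvalues of $x$
are $\lambda(x)$ and $(w_0\lambda)(x)$, so $\alpha_j$ has coefficient 1 in
$\lambda - w_0 \lambda$. Let $d_i$ be its coefficient in
$\varpi_i - w_0 \varpi_i$. This is a positive integer, because $x$ is not
a scalar on the $i$-th fundamental module. Hence $\lambda = \varpi_i$ for
some $i$ with $d_i = 1$.

In type $E_6$ we have $j \in \{1,6\}$, and in type $E_7$ we have $j = 7$.
In both cases the coefficient of $\alpha_j$ in every fundamental weight
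exceeds $1/2$, so $d_i > 1$ for all $i$. For the classical types, the
usual coordinates give the following values.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{|l|l|l|}
\hline
\text{type} & j & d_i \\
\hline
A_{n-1} & \text{any} & \min(i,\,j,\,n-i,\,n-j) \\
\hline
B_l,\ l \ge 3 & 1 & 1 \text{ if } i = l, \text{ otherwise } 2 \\
\hline
C_l,\ l \ge 2 & l & i \\
\hline
D_l,\ l \ge 4 & 1 & 1 \text{ if } i \ge l-1, \text{ otherwise } 2 \\
\hline
D_l,\ l \ge 4 & l-1,\ l & i \text{ if } i \le l-2,\quad
\lfloor l/2 \rfloor \text{ if } i = j, \text{ otherwise }
\lfloor (l-1)/2 \rfloor \\
\hline
\end{array}
$$
In type $A_{n-1}$, either $i \in \{1,n-1\}$, which is (a), or else
$j \in \{1,n-1\}$, which is (c). Type $C_l$ gives (b), and so does the
last line for $l \ge 5$. For $l = 4$, a diagram automorphism carries the
last line to the preceding one. The two lines with $j = 1$ give (d), since
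then $x = (2,0,\dots,0)$ and the weights of $M$ have the form
$(\pm\frac12,\dots,\pm\frac12)$.

The two eigenspaces of $x$ have dimension $\frac12 \dim M$ in cases (b)
and (d). In case (c) they have dimensions $\binom{n-1}{k-1}$ and
$\binom{n-1}{k}$, where $n = \dim U$. All these numbers exceed 1.
\end{proof}

\section{The image in an irreducible representation}

In this section $\rho \in \Irr(W)$ has dimension at least 2, and
$\g = \rho(\HH')$. This is a nonzero semisimple Lie algebra, irreducible
on $V_\rho$.

\subsection{Simplicity}

\begin{prop} \label{propsimple}
The Lie algebra $\g$ is simple, unless $W = F_4$ and $\rho = \rho_F$.
\end{prop}

\begin{proof}
Suppose that $\g = \g_1 \times \g_2$ with both factors nonzero. Then
$V_\rho = V_1 \otimes V_2$ with $\dim V_i \ge 2$, and
$\rho(s') = x_1 \otimes 1 + 1 \otimes x_2$ with $x_i$ diagonalizable and
traceless. If $x_1$ and $x_2$ were both nonzero, $\rho(s')$ would have at
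least three eigenvalues. So the reflections with non-scalar image fall
into two sets $\RR_1$ and $\RR_2$, mapped into $\End(V_1) \otimes 1$ and
$1 \otimes \End(V_2)$ respectively. Each $\RR_i$ is stable under
conjugation.

If $S \subset \RR$ generates $W$, then $S \cap \RR_i$ acts irreducibly on
$V_i$, so it contains two elements that do not commute. Thus $W$ cannot be
generated by three reflections, and it has more than one class of
reflections. By \S \ref{secclass}, it is $F_4$ or $G(2e,e,n)$ with
$n \geq 3$, and its two classes are $\RR_1$ and $\RR_2$. The second group
is excluded because its diagonal reflections commute. In type $F_4$, up to
exchanging the factors, $\langle s_1,s_2 \rangle$ acts irreducibly on
$V_1$ and $\langle s_3,s_4 \rangle$ on $V_2$. Hence $\rho = \rho_F$.
\end{proof}

Every nonzero $\rho(s')$ is quadratic. So proposition \ref{proplist}
applies whenever $\rho \neq \rho_F$, and we say accordingly that $\rho$
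has \emph{type} (a), (b), (c) or (d).

\subsection{Exterior powers}

\begin{prop} \label{propc}
If $\rho \in \QRef$, then $\rho$ has type (a). If $\rho$ has type (c),
then $\rho \in \LRef$.
\end{prop}

\begin{proof}
If $\rho \in \QRef$, some $\rho(s)$ has a simple eigenvalue. This does not
happen for $\rho_F$, nor in types (b), (c), (d).

Suppose that $\rho$ has type (c). There is a surjection
$\pi : \HH' \to \fsl(U)$ such that $V_\rho \simeq \Lambda^k U$ as an
$\HH'$-module. If $\pi(s') \neq 0$, it is the traceless part of
$\eta(s) R(s)$, for a sign $\eta(s)$ and a reflection $R(s)$ of $U$. Both
are determined by $\pi(s')$, because $\dim U > 2$. If $\pi(s') = 0$, we
put $\eta(s) = 1$ and $R(s) = 1$. In either case
$\ad \pi(s') = \pm \ad R(s)$. Using (\ref{eqad}) in $\C W$ and then in
$\End(U)$, we get
$$
\pi\bigl((sts)'\bigr) = \pi(t') - \tfrac12 [\pi(s'),[\pi(s'),\pi(t')]]
= R(s)\,\pi(t')\,R(s).
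$$
Hence $\eta(sts) = \eta(t)$ and $R(sts) = R(s)R(t)R(s)$. By proposition
\ref{propextend}, $\eta$ and $R$ extend to representations of $W$. Since
$\pi$ is onto, $R$ is irreducible, so $R \in \Rf$. The $\HH'$-module
afforded by $\eta \otimes R$ is $\pi$. By lemma \ref{lemext},
$\eta \otimes \Lambda^k R$ and $\rho$ afford the same irreducible
$\HH'$-module, and proposition \ref{propiso} gives $\rho \in \LRef$.
\end{proof}

\subsection{Spin modules}

We assume here that $\rho$ has type (d), and we put
$\tau(y) = \tr \rho(y)/\dim \rho$ for $y \in \C W$. In the next two
lemmas, $c$ is a class of reflections whose images are not scalars.

For $s \in c$, both $\rho(s)$ and $\rho(s')$ have eigenvalues $\pm 1$, so
$\rho(s) = \rho(s') \in \g$ and $\rho(T_c) = 0$. Therefore
\begin{equation} \label{eqsum}
\sum_{t \in c} \tau(st) = 0 \qquad \text{for } s \in c.
\end{equation}
Choose $\g \simeq \fso(E)$ as in (d), for one element of $\rho(c)$.
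Conjugation by $\rho(r)$, for $r \in \RR$, is the inner automorphism
$\exp(\frac{\ii\pi}{2} \ad \rho(r'))$ of $\g$. It follows that all the
elements of $\rho(c)$ have rank 2 on $E$.

\begin{lemma} \label{lemspin}
Let $s,t \in c$, and let $m$ be the order of $st$.
\begin{enumerate}
\item We have $\tau(st) = \frac12 \operatorname{Re}(\zeta_1 + \zeta_2)$
for some $m$-th roots of unity $\zeta_1,\zeta_2$.
\item If $\tau(st) < 0$, then $\rho$ vanishes on
$D_{s,t} = \sum_{k=0}^{m-1} s(st)^k$.
\item If $c = \RR$ and $W$ is generated by $p$ reflections, then
$\dim E \le 2p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a $W$-invariant hermitian scalar product on $V_\rho$. Since $\g$ is
generated by selfadjoint operators, its skew-adjoint elements make up a
compact real form. Compact forms are conjugate under inner automorphisms,
so this one is $\fso(E_0)$ for a euclidean real form $E_0$ of $E$. Its
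elements $\ii\rho(s)$ and $\ii\rho(t)$ have rank 2. They therefore lie in
$\fso(F)$ for some 4-dimensional subspace $F \subset E_0$.

The weights of $\fso(F) \otimes \C \simeq \fsl_2 \times \fsl_2$ on
$V_\rho$ are the four $(\pm\frac12,\pm\frac12)$, with equal
multiplicities. So $V_\rho$ is a multiple of $N_1 \oplus N_2$, where $N_i$
is the 2-dimensional module of the $i$-th factor. On $N_i$, the operators
$\rho(s)$ and $\rho(t)$ are involutions of trace zero. Their product has
determinant 1, hence eigenvalues $\zeta_i^{\pm 1}$ with $\zeta_i^m = 1$.
This proves (1).

If $\tau(st) < 0$, then $\zeta_1 \neq 1$ and $\zeta_2 \neq 1$. So 1 is not
an eigenvalue of $\rho(st)$, and $\sum_k \rho(st)^k = 0$. This proves (2).

Under the hypothesis of (3), $\fso(E)$ is generated by $p$ operators of
rank 2, by proposition \ref{propbasic}. The sum of their images is a
nonzero stable subspace, hence is all of $E$.
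\end{proof}

The next lemma uses the notion of \emph{adjacent} reflections, defined in
\S \ref{secadj} for the groups
\begin{equation} \label{eqlist}
G(e,e,n) \ \ (e \geq 1,\ n \ge 4), \quad
G_{29},\ G_{31},\ G_{33},\ G_{34},\ E_6,\ E_7,\ E_8.
\end{equation}
The product of two adjacent reflections has order 3.

\begin{lemma} \label{lemsmall}
If $c$ is the set of all reflections of a reflection subgroup
$G \subset W$ from the list (\ref{eqlist}), then $\# \rho(G) \le 6$.
\end{lemma}

\begin{proof}
By lemma \ref{lemadj} (1), $\tau(st)$ takes the same value $a$ on all
adjacent pairs. By lemma \ref{lemspin} (1),
$a \in \{1,\frac14,-\frac12\}$.

Suppose that $a > 0$. Since $\tau(s^2) = 1$, equation (\ref{eqsum})
provides $s \neq t$ in $c$ with $\tau(st) < 0$. These are not adjacent, so
lemma \ref{lemadj} (2) provides a reflection $u$ adjacent to each of the
$m$ terms of $D_{s,t}$. Then $\tau(u D_{s,t}) = ma > 0$, which contradicts
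lemma \ref{lemspin} (2).

Hence $a = -\frac12$, and $\rho(s + t + tst) = 0$ for every adjacent pair.
Consider a standard subgroup $\Sym_4$ of $G$, in the sense of
\S \ref{secadj}, and let $D_i$ be the sum of its three transpositions
fixing $i$. Then $\rho(D_i) = 0$, and
$$
D_3 + D_4 - D_1 - D_2 = 2\,(1\,2) - 2\,(3\,4).
$$
So disjoint transpositions have the same image. In a standard $\Sym_5$,
the transpositions $(1\,2)$ and $(2\,3)$ would both have the same image as
$(4\,5)$, giving $a = 1$. By lemma \ref{lemadj} (3) we thus have
$G = G(e,e,4)$, and any two reflections with disjoint supports have the
same image. Then $\rho(s)$ depends only on the partition of $\{1,2,3,4\}$
into the support of $s$ and its complement, and $\rho(G) = \rho(\Sym_3)$.
\end{proof}

\begin{prop} \label{propd}
If $\rho$ has type (d), then $W = H_4$ and $\dim \rho = 8$.
\end{prop}

\begin{proof}
We go through the groups of \S \ref{secclass}, using $\dim E \geq 7$ and
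$\dim \rho \ge 8$. The monomial groups with $n \le 3$ have an abelian
subgroup of index at most 6, and the center of $G_{13}$ has index 24. So
these groups have no irreducible representation of dimension 8 or more.
Lemma \ref{lemspin} (3) excludes $G_{12}$, $G_{22}$, $H_3$, $G_{24}$ and
$G_{27}$. For $H_4$ it gives $\dim E \le 8$, hence $\dim \rho = 8$.

There remain the groups (\ref{eqlist}), $F_4$, and $G(2e,e,n)$ for
$n \ge 4$. In $G(2e,e,n)$, the $n$ diagonal reflections commute and are
permuted 2-transitively. If their images were not scalars, (\ref{eqsum})
would read $1 + (n-1)b = 0$, with $b \in \{0,\pm 1\}$ by lemma
\ref{lemspin} (1). So their images are scalars. Every other class of
reflections in the remaining groups either has scalar images or is covered
by lemma \ref{lemsmall}. Thus each class generates a normal subgroup whose
image has order at most 6. As there are at most two classes, we get
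$\# \rho(W) \le 36 < (\dim \rho)^2$, which is impossible.
\end{proof}

\subsection{The group $H_4$}

The construction below combines two classical ones: the lifting of
reflections to a Clifford algebra, and the sum of two Galois conjugate
reflection representations, familiar from the embedding of $H_4$ in $E_8$.

\begin{prop} \label{propH4}
The two 8-dimensional irreducible representations $\rho^+,\rho^-$ of $H_4$
have the same kernel in $\HH'$, and
$\rho^{\pm}(\HH') = \LL(\rho^{\pm}) \simeq \fso_8$.
\end{prop}

\begin{proof}
Let $\phi = (1+\sqrt5)/2$. The 120 unit roots $\pm\alpha_s$ of $H_4$ are
obtained from $(1,0,0,0)$, $\frac12(1,1,1,1)$ and
$\frac12(\phi,1,\phi^{-1},0)$ by sign changes and even permutations
\cite[\S 2.13]{Hu}. We denote by a bar the nontrivial automorphism of
$\Q(\sqrt5)$. Let $E$ be the orthogonal sum of two copies $E_1,E_2$ of
$\C^4$, and let $C$ be its Clifford algebra, with $v^2 = (v,v)$. We
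identify $\fso(E)$ with $\Lambda^2 E \subset C$ \cite[\S 20]{FH}.

Put $a_s = \alpha_s \in E_1$, $b_s = \overline{\alpha}_s \in E_2$ and
$f(s) = \ii\, a_s b_s$. The element $f(s)$ does not depend on the sign of
$\alpha_s$, and $f(s)^2 = 1$. Conjugation by $f(s)$ acts on $E$ as
$s \oplus \overline{s}$, so $f(s)f(t)f(s) = f(sts)$. By proposition
\ref{propextend}, $f$ extends to an algebra homomorphism $\C W \to C$. It
maps $\HH$ into $\fso(E)$.

We claim that the sixty vectors $a_s \otimes b_s$ span $E_1 \otimes E_2$.
Their Gram matrix $A$ is real symmetric, with entries
$(\alpha_s,\alpha_t)\overline{(\alpha_s,\alpha_t)}$. The reflections are
conjugate, so all rows have the same entries as that of the root
$(1,0,0,0)$. These are 1 once, $\frac14$ twenty times, $-\frac14$
twenty-four times, and 0 otherwise. By the Cauchy--Schwarz inequality for
the nonzero eigenvalues,
$$
\operatorname{rank} A \ \ge\ \frac{(\tr A)^2}{\tr (A^2)}
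= \frac{60^2}{60\,(1 + 44/16)} = 16,
$$
which proves the claim.

The products $ab$ with $a \in E_1$ and $b \in E_2$ generate the Lie
algebra $\fso(E)$. So $f(\HH) = \fso(E)$, and $f(\HH') = \fso(E)$ as well.
The two half-spin modules therefore become non-isomorphic irreducible
representations of $W$ of dimension 8, and must be $\rho^+$ and $\rho^-$.
On $\HH'$, both have the same kernel as $f$. A half-spin module of
$\fso_8$ is orthogonal, so by dimension each image is a full orthogonal
Lie algebra. We conclude by proposition \ref{propiso} (2).
\end{proof}

\section{Proof of theorem \ref{main}}

Reductivity and the center are given by proposition \ref{propbasic}. Let
$\Sigma = \QRef \sqcup \Irr'(W)$. Its elements have dimension at least 2,
because the linear characters belong to $\LRef$.

We first identify the images. If $\rho \in \QRef$, then
$\rho(\HH') = \fsl(V_\rho)$ by proposition \ref{propc}. If
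$\rho \in \Irr'(W)$, propositions \ref{propsimple}, \ref{propc} and
\ref{propd} show that $\rho$ has type (a) or (b), or is one of the
representations $\rho^{\pm}$ of $H_4$. Then $\rho(\HH') = \LL(\rho)$ by
propositions \ref{propiso} (2) and \ref{propH4}. All these images are
simple. So each $\rho \in \Sigma$ is nonzero on exactly one simple ideal
$\HH(\rho)$ of $\HH'$, which it maps isomorphically onto $\fsl(V_\rho)$ or
$\LL(\rho)$ respectively.

The sets $\QRef$, $\LRef$ and $\{\rho_F\}$ are stable under duality and
under twisting by linear characters. Moreover $\rho^{\pm} \notin \LRef$,
since by lemma \ref{lemext} the image of $\HH'$ in an element of $\LRef$
is zero or of type $A$. Hence $\QRef$ and $\Irr'(W)$ are unions of classes
for $\approx'$. It remains to show that $\rho \mapsto \HH(\rho)$ induces a
bijection from $\Sigma/\approx'$ to the set of simple ideals of $\HH'$.

This map is well defined on $\Sigma/\approx'$, by propositions
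\ref{propiso} (1) and \ref{propH4}.

To see that it is onto, take a simple ideal. Since $\HH' \subset \C W$, it
acts nontrivially in some $\rho \in \Irr(W)$. If
$\rho = \eta \otimes \Lambda^k R \in \LRef$, it acts nontrivially in
$\eta \otimes R \in \QRef$, by lemma \ref{lemext}. If $\rho = \rho_F$, it
acts nontrivially in $\varphi_1$ or in $\varphi_2$, because
\begin{equation} \label{eqF4}
\rho_F(s') = \varphi_1(s') \otimes 1 + 1 \otimes \varphi_2(s')
\qquad \text{for } s \in \RR.
\end{equation}
In all other cases $\rho$ itself belongs to $\Sigma$.

To see that it is injective, let $\rho_1,\rho_2 \in \Sigma$ satisfy
$\HH(\rho_1) = \HH(\rho_2)$. If this ideal is isomorphic to $\fso_8$, then
$\rho_1,\rho_2 \in \{\rho^+,\rho^-\}$, so $\rho_1 \approx' \rho_2$.
Otherwise both have type (a) or (b). Now the Lie algebras $\fsl_n$
($n \ge 2$), $\fsp_{2l}$ ($l \ge 2$) and $\fso_{2l}$ ($l \ge 5$) are
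pairwise non-isomorphic, and their automorphisms carry the natural module
to itself or to its dual. So the $\HH'$-modules $V_{\rho_1}$ and
$V_{\rho_2}$ are isomorphic or dual, and $\rho_1 \approx \rho_2$ by
proposition \ref{propiso} (1). This proves the theorem. \qed

\begin{remark} \label{remF4}
For each $s$, one of the two terms in (\ref{eqF4}) vanishes. It follows
that $\rho_F(\HH') = \fsl_2 \times \fsl_2 = \fso_4 = \LL(\rho_F)$. In
particular $\rho_F \notin \LRef$, and the equality
$\rho(\HH') = \LL(\rho)$ holds for all $W$ and all $\rho \notin \LRef$.
However, the two factors of $\LL(\rho_F)$ are the images of
$\HH(\varphi_1)$ and $\HH(\varphi_2)$, which are already indexed by
$\QRef$. Keeping $\rho_F$ in $\Irr'(W)$ would overestimate $\dim \HH$
by 6.
\end{remark}

\section{Facts on reflection groups}

\subsection{The classification} \label{secclass}

We recall the following from the Shephard--Todd classification, see
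\cite{LT} or the tables of \cite{BMR}. The group $W$ is one of the
monomial groups $G(e,e,n)$ and $G(2e,e,n)$, with $G(1,1,n) = \Sym_n$, or
one of
$$
G_{12},\ G_{13},\ G_{22},\ H_3,\ G_{24},\ G_{27},\ F_4,\ H_4,\
G_{29},\ G_{31},\ G_{33},\ G_{34},\ E_6,\ E_7,\ E_8.
$$
The groups of rank 2, as well as $H_3$, $G_{24}$ and $G_{27}$, are
generated by at most three reflections. The groups $G_{12}$ and $G_{22}$
have a single class of reflections, and $G_{13}$ has order 96 and a center
of order 4. In rank at least 3 the reflections form a single class, with
two exceptions, each having two classes. In $G(2e,e,n)$, one class
consists of the $n$ diagonal reflections and the other of the reflections
of $G(2e,2e,n)$. In $F_4$, each class is the set of reflections of a
subgroup of type $D_4 = G(2,2,4)$.

\subsection{Adjacent reflections} \label{secadj}

Let $G$ belong to the list (\ref{eqlist}). A reflection of $G(e,e,n)$
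exchanges two coordinate axes, whose indices form its \emph{support}. Two
reflections of this group are called \emph{adjacent} if their supports
have exactly one point in common. In the seven exceptional groups of the
list, two reflections are called adjacent if their product has order 3. A
\emph{standard} $\Sym_k$ is a copy of $\Sym_k$ in $G$ whose transpositions
are reflections, any two non-commuting ones being adjacent.

\begin{lemma} \label{lemadj}
Let $G$ belong to the list (\ref{eqlist}).
\begin{enumerate}
\item The products $st$ of two adjacent reflections have order 3 and are
all conjugate in $G$.
\item If $s \neq t$ are non-adjacent reflections, then some reflection is
adjacent to all the reflections $s(st)^k$.
\item If $G \neq G(e,e,4)$, then $G$ contains a standard $\Sym_5$. In
$G(e,e,4)$, any two reflections with disjoint supports lie in a standard
$\Sym_4$.
\end{enumerate}
\end{lemma}

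\begin{proof}
Let $G = G(e,e,n)$. Two reflections with distinct supports become
permutation matrices after conjugation by a diagonal matrix of $e$-th
roots of unity, and such a matrix normalizes $G$. The permutation matrices
form a standard $\Sym_n$, whence (3). For an adjacent pair, a fourth
coordinate can be used to give the diagonal matrix determinant 1, whence
(1). If $s$ and $t$ are not adjacent, their supports are equal or
disjoint. Any reflection whose support meets each of them in exactly one
point then satisfies (2).

For the seven exceptional groups we quote the following facts from the
classification of reflection subgroups. They can be read in the tables of
\cite[\S 5]{Ta}, which were compiled with \textsc{Magma}.
\begin{itemize}
\item Two distinct reflections generate a subgroup of type
$A_1 \times A_1$, $A_2$ or $B_2$, the last type occurring only in $G_{29}$
and $G_{31}$.
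\item The reflection subgroups of type $A_2$ are conjugate, and there is a
reflection subgroup of type $A_4$.
\item Every reflection subgroup of type $A_1 \times A_1$ lies in one of
type $A_3$, and every one of type $B_2$ lies in one of type $G(4,4,3)$.
\end{itemize}
The second fact gives (1) and (3). By the other two, a non-adjacent pair
consists of two disjoint transpositions in a subgroup $\Sym_4$, or of two
reflections with the same support in a subgroup $G(4,4,3)$. The choice
made in the monomial case, applied in this subgroup, gives (2).
\end{proof}

\end{document}
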